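\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\graph}{{\mathcal{G}}}
\newcommand{\act}{{\mathcal{A}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Short Proof of Gressman's Criterion for Finiteness of the
H\"older-Brascamp-Lieb Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gressman \cite{gressman} showed that a H\"older-Brascamp-Lieb constant is
finite exactly when the data admit a valid presentation, which is a certain
weighted directed graph of subspaces. We give a short, self-contained proof
with the same explicit bound on the constant. Finiteness follows from
summation by parts on the graph and one use of $\log y\le y-1$. Presentations
are constructed by a single induction in which critical subspaces are located
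by the Intermediate Value Theorem. We also show by linear algebra, as
Gressman anticipated, that a valid presentation exists if and only if the
conditions of Bennett, Carbery, Christ, and Tao hold.
\end{abstract}

\section{Introduction}

Let $H\ne\{0\}$ be a real Hilbert space of finite dimension, let
$\pi_1,\ldots,\pi_N$ be linear maps from $H$ into real Hilbert spaces, and let
$\tau_1,\ldots,\tau_N\in[0,1]$. The H\"older-Brascamp-Lieb inequality for
these data asserts that
\begin{equation}
\int_H\prod_{i=1}^N [f_i(\pi_i(x))]^{\tau_i}\,dx
\le C\prod_{i=1}^N\left[\int_{\pi_i(H)}f_i\right]^{\tau_i}
\label{bl}
\end{equation}
whenever each $f_i$ is a nonnegative Lebesgue-measurable function on
$\pi_i(H)$. As usual, the zero space carries a unit mass, factors with
$\tau_i=0$ equal $1$, and $0\cdot\infty=0$.

By a theorem of Lieb \cite{lieb}, Gaussians determine the best constant.
Bennett, Carbery, Christ, and Tao \cite{bcct1,bcct2} decided when it is
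finite. With the notation $r_i(V):=\dim\pi_i(V)$, their criterion reads
\begin{equation}
\dim V\le\sum_{i=1}^N\tau_i r_i(V)
\quad\text{for all subspaces $V\subset H$, with equality for $V=H$.}
\label{bcct}
\end{equation}
One subspace can refute \eqref{bcct}, but confirming it requires information
about all of them. Gressman \cite{gressman} found a second criterion, in
which finiteness is confirmed by exhibiting one finite object.

To describe that object, call a pair $e=(e_-,e_+)$ of subspaces of $H$ an
\textit{edge} if $e_-$ is a hyperplane in $e_+$. We say that $e$ leaves $e_-$
and enters $e_+$. For a real function $p$ on the subspaces of $H$, write
\[ \Delta p(e):=p(e_+)-p(e_-). \]
Thus $\Delta r_i(e)$ is $1$ if $\pi_i(e_-)\ne\pi_i(e_+)$ and $0$ otherwise.
A \textit{graph decomposition} of $H$ is a finite directed graph $\graph$ made
of subspaces and such edges, with $\{0\}$ and $H$ among its vertices, in which
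some edge enters each vertex except $\{0\}$ and some edge leaves each vertex
except $H$. A weight on its edges is \textit{balanced} if inflow equals
outflow at each vertex other than $\{0\}$ and $H$, and its \textit{total mass}
is the outflow at $\{0\}$. A \textit{valid presentation} of the data consists
of a graph decomposition and nonnegative balanced weights
$\theta_1,\ldots,\theta_N$ on it, of total masses $\tau_1,\ldots,\tau_N$, for
which the \textit{summary weight}
\begin{equation}
\sigma(e):=\sum_{i=1}^N\theta_i(e)\,\Delta r_i(e) \label{summary}
\end{equation}
is balanced and has total mass $1$.

\begin{theorem}[Gressman \cite{gressman}]\label{main}
The inequality \eqref{bl} holds with some $C<\infty$ if and only if the data
have a valid presentation.
\end{theorem}

In \cite{gressman}, finiteness is proved by the factorization method of
Carbery, H\"anninen, and Valdimarsson \cite{chv}. Balanced weights are
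decomposed into chains, the graph and its weights are projected to each
$\pi_i(H)$, and each $f_i$ is factored into ratios of partial integrals. The
product is then estimated by two rounds of H\"older's inequality and an
iterated integration along every chain. We keep the ratios, but we also form
them for the \emph{integrand} of \eqref{bl}. The two families of ratios can be
compared one edge at a time, so chains, projected graphs, and H\"older's
inequality all drop out. The comparison is modeled on entropy arguments,
particularly the duality of Carlen and Cordero-Erausquin \cite{cce} and the
chain-rule proof of Shearer's lemma (see \cite{radha}), although no entropy
appears below.

For the converse we keep the strategy of splitting at critical subspaces,
which comes from \cite{finner,cll,bcct2}, along with Gressman's observation
that presentations can be averaged and concatenated. In \cite{gressman},
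critical subspaces are found by a case analysis of the extreme points of the
polytope of exponents. The related arguments in \cite{bcct2,ajn} use a second
induction, on the number of maps. Here we just move the exponents toward each
vertex of a simplex until some subspace becomes critical. Everything takes
place among the subspaces of $H$, so there are no quotient data to construct
or graphs to glue. The proof assumes no result from any of these papers. In
particular, it reproves the criterion \eqref{bcct}.

Young's convolution inequality illustrates the construction. Take the maps
$x_1$, $x_2$, $x_1+x_2$ on $\R^2$, with kernels $K_1,K_2,K_3$, and let
$\tau=(\frac23,\frac23,\frac23)$. Moving from $\tau$ toward $(2,0,0)$, we
reach equality in \eqref{bcct} for $V=K_1$ at the point
$u^1=(1,\frac12,\frac12)$. Define $u^2$ and $u^3$ symmetrically. Then $\tau$
is the average of these three points, and a valid presentation is obtained by
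setting $(\theta_1,\theta_2,\theta_3)=\frac13u^j$ on both edges of the path
$\{0\}\to K_j\to\R^2$ for $j=1,2,3$. Its summary weight is $\frac13$ on all
six edges.

\section{From valid presentations to finiteness}\label{suff}

\subsection{Balanced weights and summation by parts}

The only fact about balanced weights that we need is the following standard
reformulation of conservation of flow.

\begin{proposition}\label{parts}
A finitely supported weight $\varphi$ on edges is balanced with total mass $m$
if and only if
\begin{equation}
\sum_e\varphi(e)\,\Delta p(e)=m\,[p(H)-p(\{0\})] \label{telescope}
\end{equation}
for every real function $p$ on the subspaces of $H$.
\end{proposition}

\begin{proof}
The coefficient of $p(V)$ on the left is the inflow at $V$ minus the outflow.
So $\varphi$ is balanced with total mass $m$ exactly when the two sides have
the same coefficient at each $V\ne H$. The coefficients at $H$ then agree as
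well, since on each side the coefficients sum to zero.
\end{proof}

\subsection{Comparison along one edge}

Let $\gamma(x):=\exp(-|x|^2)$, and call a Borel function $g$ on a Euclidean
space \textit{tame} if $0<g\le K\gamma$ everywhere for some constant $K$. For
such $g$ and any subspace $V$, the partial integral
\[ g_V(x):=\int_V g(x+v)\,dv \]
is Borel, positive, finite, and invariant under translation by $V$. It equals
$g$ when $V=\{0\}$, and it is the constant $\int g$ when $V$ is the whole
space.

Let $F$ be tame on $H$ and let each $f_i$ be tame on $\pi_i(H)$. For an edge
$e=(V,W)$, put
\[
a_e:=\frac{F_V}{F_W},\qquad
b_{i,e}:=\frac{(f_i)_{\pi_i(V)}}{(f_i)_{\pi_i(W)}}\circ\pi_i,\qquad
c_{i,e}:=\dist(\pi_i(w),\pi_i(V)),
\]
where $w$ is a unit vector in $W\cap V^\perp$. If $\Delta r_i(e)=0$, then
$b_{i,e}=1$. If $\Delta r_i(e)=1$, then $c_{i,e}>0$.

\begin{proposition}\label{oneedge}
If $\Delta r_i(e)=1$, the positive function
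$\rho_{i,e}:=c_{i,e}\,b_{i,e}/a_e$ satisfies
$\int_H\rho_{i,e}F=\int_H F$.
\end{proposition}

\begin{proof}
We omit the subscripts on $a,b,c,\rho$. Modulo $\pi_i(V)$, the vector
$\pi_i(w)$ is $c$ times a unit normal to $\pi_i(V)$ in $\pi_i(W)$. Along any
line $x+\R w$, therefore, the numerator of $b$ integrates to $c^{-1}$ times
the denominator, which is constant on that line. In other words,
$c\int_\R b(x+sw)\,ds=1$ for all $x$. Now $\rho$ is invariant under $V$, the
function $F_W$ is invariant under $\R w$, and $V^\perp=W^\perp\oplus\R w$.
Integrating first over $V$ and then over $\R w$ gives
\[
\int_H\rho F=\int_{V^\perp}\rho F_V=\int_{V^\perp}c\,b\,F_W
=\int_{W^\perp}F_W=\int_H F. \qedhere
\]
\end{proof}

\subsection{The bound on the constant}

Fix a valid presentation, and let $\act$ be the set of pairs $(i,e)$ for which
$e$ is an edge of $\graph$ and $\Delta r_i(e)=1$. We prove \eqref{bl} with
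\[ C:=\prod_{(i,e)\in\act}c_{i,e}^{-\theta_i(e)}, \]
which is the constant obtained in \cite{gressman}.

Suppose first that the $f_i$ are tame, and let $F$ be any tame function with
$F\le\prod_i(f_i\circ\pi_i)^{\tau_i}$. Fix $x\in H$. Apply \eqref{telescope}
to $\sigma$ with $p(V)=-\log F_V(x)$, and to each $\theta_i$ with
$p(V)=-\log(f_i)_{\pi_i(V)}(\pi_i(x))$. By \eqref{summary} and the fact that
$b_{i,e}=1$ off $\act$, the results are
\begin{align*}
\sum_{\act}\theta_i(e)\log a_e(x)&=\log\frac{F(x)}{\int F},\\
\sum_{\act}\theta_i(e)\log b_{i,e}(x)
&=\sum_{i=1}^N\tau_i\log\frac{f_i(\pi_i(x))}{\int f_i}.
\end{align*}
Subtract the first identity from the second and add
$\sum_\act\theta_i(e)\log c_{i,e}=-\log C$. The upper bound on $F(x)$ and the
inequality $\log y\le y-1$ then give
\[
\log\frac{\int F}{C\prod_i(\int f_i)^{\tau_i}}
\le\sum_{\act}\theta_i(e)\log\rho_{i,e}(x)
\le\sum_{\act}\theta_i(e)\,[\rho_{i,e}(x)-1].
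\]
The left side does not depend on $x$. By Proposition \ref{oneedge}, the right
side has integral zero against $F(x)\,dx$. Hence
\begin{equation}
\int F\le C\prod_{i=1}^N\left(\int f_i\right)^{\tau_i}. \label{tamebound}
\end{equation}

Now let the $f_i$ be arbitrary. Null sets in $\pi_i(H)$ pull back to null sets
in $H$, so we may modify each $f_i$ on a null set. A function with $\tau_i=0$
may be replaced by $\gamma$, and \eqref{bl} is trivial if any other $f_i$ has
integral $0$ or $\infty$. Thus we may take every $f_i$ to be Borel, finite,
and integrable. Apply \eqref{tamebound} to the tame functions
\[
f_i^{(k)}:=\min\{f_i,k\gamma\}+\frac{\gamma}{k},\qquad
F^{(k)}:=\min\Big\{\prod_{i=1}^N(f_i^{(k)}\circ\pi_i)^{\tau_i},\,k\gamma\Big\}.
\]
As $k\to\infty$, we have $\int f_i^{(k)}\to\int f_i$, while $F^{(k)}$ tends
pointwise to the integrand in \eqref{bl}. Fatou's Lemma yields \eqref{bl}.

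\section{Construction of valid presentations}\label{exist}

Assume that \eqref{bl} holds with $C<\infty$. We first recall the standard
derivation of \eqref{bcct}; compare \cite{bcct2}. For compact $E\subset H$,
taking $f_i$ to be the indicator function of $\pi_i(E)$ shows that
$|E|\le C\prod_i|\pi_i(E)|^{\tau_i}$. Let $E$ be the sum of the ball of radius
$R\ge1$ in $V$ and the unit ball in $V^\perp$. Then $|E|$ is a positive
constant times $R^{\dim V}$. The set $\pi_i(E)$ lies within bounded distance
of a ball of radius $O(R)$ in $\pi_i(V)$, so $|\pi_i(E)|=O(R^{r_i(V)})$.
Letting $R\to\infty$ gives the inequality in \eqref{bcct}. Taking instead
balls in $H$ of radius tending to $0$ gives the reverse inequality for $V=H$.

The construction uses \eqref{telescope} with other endpoints. Given subspaces
$A\subsetneq B$ of $H$, a \textit{flow of mass $m$ from $A$ to $B$} is a
nonnegative, finitely supported weight $\varphi$ on the set of all edges such
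that
\[
\sum_e\varphi(e)\,\Delta p(e)=m\,[p(B)-p(A)]\quad\text{for every }p.
\]
Say that $t\in[0,\infty)^N$ \textit{links $A$ to $B$} if there are flows
$\theta_i$ of mass $t_i$ from $A$ to $B$ whose summary weight \eqref{summary}
is a flow of mass $1$ from $A$ to $B$. Two properties are immediate from
linearity.
\begin{enumerate}
\item[(a)] The set of $t$ linking $A$ to $B$ is convex (average the flows).
\item[(b)] If $t$ links $A$ to $V$ and $V$ to $B$, then it links $A$ to $B$
(add the flows).
\end{enumerate}
Write $D_t(V):=\sum_i t_ir_i(V)-\dim V$.

\begin{proposition}\label{link}
Let $A\subsetneq B$ and $t\in[0,\infty)^N$. If $D_t(A)=D_t(B)\le D_t(V)$ for
all subspaces $V$ with $A\subset V\subset B$, then $t$ links $A$ to $B$.
\end{proposition}

\begin{proof}
Set $n:=\dim B-\dim A$ and $n_i:=r_i(B)-r_i(A)$, so that $0\le n_i\le n$ and
$\sum_it_in_i=n$. We induct on $n$. If $n=1$, let $\theta_i$ equal $t_i$ on
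the single edge $(A,B)$. The summary weight there is $\sum_it_in_i=1$.

Let $n\ge2$. The point $t$ lies in the simplex
\[
S:=\Big\{u\in[0,\infty)^N:\ \sum_iu_in_i=n,\ \text{and }u_i=t_i
\text{ whenever }n_i=0\Big\},
\]
and $D_u(A)=D_u(B)$ for every $u\in S$. On $S$, define
\[ \delta(u):=\min_{A\subsetneq V\subsetneq B}\,[D_u(V)-D_u(B)]. \]
Dimensions take finitely many values, so $\delta$ is the minimum of finitely
many affine functions and is continuous. If $\delta(u)=0$, a minimizing $V$ (a
critical subspace) lets us apply the induction hypothesis to both $(A,V)$ and
$(V,B)$. By (b), every zero of $\delta$ therefore links $A$ to $B$. By (a), it
remains to show that $t$ is a convex combination of zeros of $\delta$. We know
that $\delta(t)\ge0$, and we may assume that $\delta(t)>0$.

The simplex has one vertex $v^j$ for each $j$ with $n_j>0$. Its $j$-th
coordinate is $n/n_j$, and its other coordinates with $n_i>0$ vanish. Choose a
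hyperplane of $\pi_j(B)$ containing $\pi_j(A)$, and let $V$ be its preimage in
$B$. This is a hyperplane of $B$ containing $A$, and $V\ne A$ because $n\ge2$.
Since $r_i(V)=r_i(B)$ whenever $n_i=0$,
\[ \delta(v^j)\le D_{v^j}(V)-D_{v^j}(B)=1-\frac{n}{n_j}\le0. \]
By the Intermediate Value Theorem, $\delta$ vanishes at a point
$u^j=t+\lambda_j(v^j-t)$ with $0<\lambda_j\le1$. Write $t$ as a convex
combination $\sum_j\mu_jv^j$. Then
\[ \sum_j\frac{\mu_j}{\lambda_j}(u^j-t)=\sum_j\mu_j(v^j-t)=0, \]
so $t$ is a convex combination of the $u^j$.
\end{proof}

Condition \eqref{bcct} is the hypothesis of Proposition \ref{link} for
$t=\tau$, $A=\{0\}$, and $B=H$. By Proposition \ref{parts}, the resulting
weights $\theta_i$ and $\sigma$ are balanced, with total masses $\tau_i$ and
$1$. Let $\graph$ consist of the edges on which $\sum_i\theta_i>0$, together
with their endpoints. Since $\sigma\le\sum_i\theta_i$ has outflow $1$ at
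$\{0\}$ and inflow $1$ at $H$, some edge of $\graph$ leaves $\{0\}$ and some
edge enters $H$. At any other vertex, the inflow and outflow of
$\sum_i\theta_i$ are equal and not both zero, so edges both enter and leave
it. Hence $(\graph,\{\theta_i\}_{i=1}^N)$ is a valid presentation, and Theorem
\ref{main} is proved.

\section{Closing Comments}

None of the following is needed for Theorem \ref{main}.
\begin{enumerate}
\item The introduction of \cite{gressman} suggests that linear algebra should
suffice to prove that \eqref{bcct} is equivalent to the existence of a valid
presentation. Proposition \ref{link} gives one implication, and here is the
other. Fix a valid presentation and a subspace $U$, and put
\[ p(V):=\dim(U\cap V),\qquad p_i(V):=\dim\pi_i(U\cap V). \]
We claim that $\Delta r_i(e)\,\Delta p(e)\le\Delta p_i(e)$ on every edge. The
right side is a nonnegative integer, so only the case
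$\Delta r_i(e)=\Delta p(e)=1$ needs attention. In that case $e_+=e_-+\R u$ for
some $u\in U$, and $\pi_i(u)\notin\pi_i(e_-)$, which gives
$\Delta p_i(e)\ge1$. Proposition \ref{parts} now shows that
\[
\dim U=\sum_{i,e}\theta_i(e)\,\Delta r_i(e)\,\Delta p(e)
\le\sum_{i,e}\theta_i(e)\,\Delta p_i(e)=\sum_i\tau_ir_i(U).
\]
For $U=H$ we have $\Delta p=1$ and $p_i=r_i$, so equality holds. Both
implications work for vector spaces over any field, with the weights remaining
real.

\item We have taken graphs to be finite, as is implicit in \cite{gressman}.
Theorem \ref{main} is unchanged if infinite graphs are allowed. A nonnegative
balanced weight of total mass $m$ places weight $m$ between each pair of
consecutive dimensions, so it is summable and \eqref{telescope} holds for
bounded $p$. The previous comment then gives \eqref{bcct}, and Section
\ref{exist} supplies a finite presentation.

\item The bound in \cite{gressman} on the size of the graph is retained. The
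proof of Proposition \ref{link} averages at most $N$ concatenations. The
largest number $k_n$ of intermediate vertices that it produces thus satisfies
$k_1=0$ and $k_n\le N\max_{0<d<n}(k_d+k_{n-d}+1)$. By induction,
$k_n\le N+\cdots+N^{n-1}$, so $\graph$ has at most
$2+N+\cdots+N^{\dim H-1}$ vertices. Gressman's bound is the same expression
with $N+1$ in place of $N$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ajn} V. Anantharam, V. Jog, and C. Nair, \textit{Unifying the
Brascamp-Lieb inequality and the entropy power inequality}, arXiv:1901.06619.

\bibitem{bcct1} J. Bennett, A. Carbery, M. Christ, and T. Tao, \textit{The
Brascamp-Lieb inequalities: finiteness, structure and extremals}, Geom. Funct.
Anal. \textbf{17} (2008), 1343--1415.

\bibitem{bcct2} J. Bennett, A. Carbery, M. Christ, and T. Tao, \textit{Finite
bounds for H\"older-Brascamp-Lieb multilinear inequalities}, Math. Res. Lett.
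\textbf{17} (2010), 647--666.

\bibitem{chv} A. Carbery, T. S. H\"anninen, and S. I. Valdimarsson,
\textit{Multilinear duality and factorisation for Brascamp-Lieb-type
inequalities}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1809.02449.

\bibitem{cce} E. A. Carlen and D. Cordero-Erausquin, \textit{Subadditivity of
the entropy and its relation to Brascamp-Lieb type inequalities}, Geom. Funct.
Anal. \textbf{19} (2009), 373--405.

\bibitem{cll} E. A. Carlen, E. H. Lieb, and M. Loss, \textit{A sharp analog of
Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal.
\textbf{14} (2004), 487--520.

\bibitem{finner} H. Finner, \textit{A generalization of H\"older's inequality
and some probability inequalities}, Ann. Probab. \textbf{20} (1992),
1893--1901.

\bibitem{gressman} P. T. Gressman, \textit{Finiteness of the
H\"older-Brascamp-Lieb constant revisited}, arXiv:2503.15656 (2025).

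\bibitem{lieb} E. H. Lieb, \textit{Gaussian kernels have only Gaussian
maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{radha} J. Radhakrishnan, \textit{Entropy and counting}, in
Computational Mathematics, Modelling and Algorithms (J. C. Misra, ed.),
Narosa, 2003.

\end{thebibliography}

\end{document}
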